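\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prob}{\mbox{$2$-SCSS-$(k_1,k_2)$}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Strongly Connected Steiner Subgraph on Two Terminals\\ with Arbitrary Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \prob{} problem we must route $k_1$ paths from $s$ to $t$ and $k_2$ paths from $t$ to $s$ in a weighted digraph with $n$ vertices and $m$ edges. Each edge is charged its weight times the larger of its two loads. Chitnis et al.\ [IPEC '14; Algorithmica '17] solved the case $k_2=1$ in time $n^{O(k_1)}$ and left all cases with $\min\{k_1,k_2\}\ge2$ open. For $k_1\ge k_2\ge1$ and $q=k_1+2k_2$, we prove the following.
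\begin{itemize}
\item \prob{} can be solved in time $q^{O(1)}n^{q-2}(m+n\log n)$.
\item Minimum-weight $q$-clique reduces to \prob{} with a constant-factor increase in the number of vertices. CNF-SAT with $N$ variables and $M$ clauses reduces to an instance with $O(M2^{N/(q-2)})$ vertices. With unary weights the problem is XNLP-complete, even when $k_1=k_2$.
\item For any set of terminal pairs with total demand $K$, every minimal solution has treewidth $O(K)$, and an optimum can be found in time $2^{O(K^2)}n^{O(K)}$.
\end{itemize}
The two-terminal algorithm is a token game in which a backward token can carry a forward token.
\end{abstract}

\section{Introduction}

Directed Steiner problems ask for a cheapest network that provides prescribed connections between terminals. In \textsc{Strongly Connected Steiner Subgraph} (SCSS), each of $p$ terminals must reach all the others. In \textsc{Directed Steiner Network} (DSN), we need one path for each of $p$ ordered pairs. Feldman and Ruhl~\cite{FR} solved both problems in time $n^{O(p)}$ using token games. For two pairs, an $O(mn+n^2\log n)$ algorithm is due to Natu and Fang~\cite{NF}. Feldmann and Marx~\cite{FM} gave a structural explanation: minimal DSN solutions have cutwidth at most $7p$, and optimal solutions of small treewidth can be found by dynamic programming. Faster algorithms for SCSS are known on planar graphs~\cite{CFHM} and on graphs of small treewidth~\cite{AKNW}.

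All these results concern one path per pair. Feldmann, Mukherjee and van Leeuwen~\cite{FML} study the parameterized complexity of higher connectivity requirements, mainly in undirected graphs and with the solution size as parameter. The work closest to ours is that of Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin~\cite{source}, who introduced the following problem.

\begin{center}
\framebox{\begin{minipage}{6in}
\textbf{\prob}\\
\emph{Input}: A digraph $G=(V,E)$, weights $\omega:E\to\mathbb R_{\ge0}$, distinct vertices $s,t$, and positive integers $k_1,k_2$.\\
\emph{Question}: Choose $k_1$ paths $s\leadsto t$ and $k_2$ paths $t\leadsto s$ so as to minimize $\sum_e\omega(e)\max\{\phi_F(e),\phi_B(e)\}$. Here $\phi_F(e)$ and $\phi_B(e)$ count the chosen paths of the first and second kind that use $e$.
\end{minipage}}
\end{center}

For demands $(k,1)$, they gave an $n^{O(k)}$ algorithm, proved W[1]-hardness, and excluded time $f(k)n^{o(k)}$ assuming the Exponential Time Hypothesis (ETH). Their algorithm needs an optimum that is \emph{reverse-compatible}: a forward and a backward path must visit their common subpaths in opposite orders. They showed that such an optimum need not exist for demands $(2,2)$, and posed the general case as an open problem. We know of no earlier polynomial-time algorithm even for $(2,2)$.

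\subsection{Our Results and Techniques}

Exchanging $s$ and $t$ if necessary, we assume $k_1\ge k_2$, and we put
\[q=k_1+2k_2.\]
Our main result settles the open problem of~\cite{source}.

\begin{theorem}\label{thm:alg}
\prob{} can be solved in time $q^{O(1)}n^{q-2}(m+n\log n)$. In particular, for fixed demands it can be solved in time $O(n^{k_1+2k_2})$.
\end{theorem}

In place of reverse-compatibility, we use the acyclicity of a residual graph of a suitably unfolded optimum. The rerouting argument behind this is close to one that Han~\cite{Han} used to bound the number of mergings of path systems in acyclic graphs. A topological order of the residual graph then gives a play of a new game with $q$ tokens (Section~\ref{sec:alg}).

A solution has only $k_1+k_2$ paths, so the second copy of $k_2$ in the exponent may look wasteful. Our next theorem shows that the problem can encode that many choices.

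\begin{theorem}\label{thm:hard}
In (a) and (b), the demands $k_1\ge k_2\ge1$ are arbitrary constants.
\begin{enumerate}
\item[(a)] Finding a minimum-weight $q$-clique in an $n$-vertex graph with edge weights in $\{0,\dots,C\}$ reduces in time $O(n^2)$ to \prob{} with $O(n)$ vertices and integer weights $O(C+1)$.
\item[(b)] Satisfiability of a CNF formula with $N$ variables and $M$ clauses of any width reduces, in time $2^{2N/(q-2)}(N+M)^{O(1)}$, to \prob{} with $O(M2^{N/(q-2)})$ vertices and integer weights $O(M)$.
\item[(c)] Let $\kappa$ be computable with $1\le\kappa(k)\le k$. The decision version of $2$-SCSS-$(k,\kappa(k))$ with unary integer weights and parameter $k$ is XNLP-complete under fpt-reductions. Hence it is W$[i]$-hard for every $i$.
\end{enumerate}
\end{theorem}

These reductions are unconditional. By (b), an $O(n^c)$ algorithm with $c\ge2$ solves CNF-SAT in time $2^{cN/(q-2)}(N+M)^{O(1)}$. So the exponent must be $\Omega(k_1+k_2)$ over the whole range of demands, provided that CNF-SAT with polynomially many clauses of unbounded width needs time $2^{\Omega(N)}$. This does not require ETH. Moreover, any exponent $2\le c<q-2$ would give a $(2-\varepsilon)^N(N+M)^{O(1)}$ algorithm for CNF-SAT. We do not claim that (a) makes the exponent $q$ optimal, since Alman and Vassilevska Williams~\cite{AVW} have recently broken the $n^q$ barrier for cliques with polynomially bounded weights.

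The reduction of~\cite{source} uses a grid and one backward path. Ours uses instances in which every optimal solution has a $K_q$ minor (Section~\ref{sec:hard}).

Finally, we remove the restriction to two terminals. In \textsc{DSN with Demands} we are given triples $(s_i,t_i,k_i)$ for $i\in[p]$, where $s_i\ne t_i$ and $k_i\ge1$. We choose $k_i$ paths $s_i\leadsto t_i$ for each $i$ and pay $\sum_e\omega(e)\max_i\phi_i(e)$, where $\phi_i(e)$ counts the paths of pair $i$ through $e$. Let $K=\sum_ik_i$.

\begin{theorem}\label{thm:many}
If a directed multigraph is edge-minimal subject to containing $k_i$ edge-disjoint $s_i\leadsto t_i$ paths for each $i$, then its treewidth is at most $110K$. \textsc{DSN with Demands} can be solved in time $2^{O(K^2)}n^{O(K)}$.
\end{theorem}

This extends the linear treewidth bound of Feldmann and Marx~\cite{FM} from unit demands to all demands. We follow their plan of a width bound followed by dynamic programming. Their width bound rests on in- and out-arborescences, whereas ours comes from a local search over tight cuts (Section~\ref{sec:many}).

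\subsection{Notation}

We write $[r]=\{1,\dots,r\}$ and $z^+=\max\{z,0\}$. The distance from $u$ to $v$ in $G$ is $d(u,v)$, and $\opt$ is the optimum cost. Feasibility is a reachability test, so our algorithms assume it. Arithmetic on weights has unit cost. Minors, treewidth and connected components refer to the underlying undirected graph. We often use that a nonnegative integral flow of value $k$ contains $k$ simple paths whose total load on each edge is at most the flow on it.

\section{An $O(n^{k_1+2k_2})$ Algorithm for \prob}\label{sec:alg}

Section~\ref{sec:structure} proves the structural lemma and Section~\ref{sec:game} defines and solves the game. Section~\ref{sec:reduction} shows that the value of the game is $\opt$.

\subsection{Structural Lemma for an Unfolded Optimal Solution}\label{sec:structure}

\begin{definition}[template]
A \emph{$(k_1,k_2)$-template} is a finite directed multigraph $T$ with red, blue and purple edges, in which each vertex is one of the following:
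\begin{itemize}
\item a \emph{leaf}, incident with just one edge, which is red or blue;
\item a \emph{merge}, with just a red in-edge, a blue in-edge and a purple out-edge;
\item a \emph{split}, with just a purple in-edge, a red out-edge and a blue out-edge.
\end{itemize}
The red and purple edges must form $k_1$ vertex-disjoint \emph{forward paths}. The blue and purple edges must form $k_2$ vertex-disjoint \emph{backward paths}. A leaf has the colour of its edge. It is an \emph{$s$-leaf} if it is the tail of a red edge or the head of a blue edge, and a \emph{$t$-leaf} otherwise.
\end{definition}

A \emph{placement} of $T$ is a map $\pi:V(T)\to V$, not necessarily injective, that sends $s$-leaves to $s$ and $t$-leaves to $t$. Its cost is $\sum_{(u,v)\in E(T)}d(\pi(u),\pi(v))$. Let $T^*$ be obtained from $T$ by reversing all blue and purple edges. This is the residual graph of the backward paths.

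\begin{lemma}[structural lemma]\label{lem:structure}
There is a $(k_1,k_2)$-template $T$ with $O(qn)$ vertices such that $T^*$ is acyclic and $T$ has a placement of cost at most $\opt$.
\end{lemma}
\begin{proof}
Take an optimal solution with simple paths, and make vertex-disjoint copies of these paths. Stretch each vertex of each copy into an edge whose two ends are placed at that vertex. For every $e\in E$, match $\min\{\phi_F(e),\phi_B(e)\}$ forward copies of $e$ with as many backward copies, and identify each matched pair into a purple edge. Colour the other forward edges red and the other backward edges blue. Exactly $\max\{\phi_F(e),\phi_B(e)\}$ copies of $e$ remain. Now suppress all vertices of degree two. By the triangle inequality, we get a template with $O(qn)$ vertices and a placement of cost at most $\opt$.

Among all templates with a placement of cost at most $\opt$, let $T$ have the fewest vertices. Suppose that $T^*$ has a directed cycle $Z$. The cycle avoids the leaves, and every edge between non-leaves joins a merge and a split. So $Z$ contains a merge. The only edge leaving a merge in $T^*$ is blue, so $Z$ contains a blue edge $e$.

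Augment the backward paths along $Z$: add the red edges of $Z$ and remove its blue and purple edges. The result is a $0/1$ flow in $T-e$ with the same sources and sinks. It contains $k_2$ edge-disjoint paths from the blue $t$-leaves to the blue $s$-leaves. They are vertex-disjoint because all degrees are at most three.

Take the union of these paths and the old forward paths, and recolour it according to use. Each vertex of degree three is again a merge or a split. At each vertex of degree two, both edges have the same colour. The ends of $e$ now have degree two. Suppressing all such vertices gives a smaller template without increasing the cost, a contradiction.
\end{proof}

\subsection{A Token Game with Carry Moves}\label{sec:game}

There are $k_1+k_2$ \emph{forward tokens} and $k_2$ \emph{backward tokens}. A \emph{state} assigns a vertex of $G$ to each of these $q$ tokens. For $u,v\in V$, the following moves are available whenever their cost is finite.
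\begin{enumerate}
\item \textbf{Forward move}: a forward token goes from $u$ to $v$, at cost $d(u,v)$.
\item \textbf{Backward move}: a backward token goes from $v$ to $u$, at cost $d(u,v)$.
\item \textbf{Carry move}: a backward token and a forward token, both at $v$, go together to $u$, at total cost $d(u,v)$.
\end{enumerate}
A \emph{play} is a sequence of moves that starts with all tokens at $s$ and ends with all tokens at $t$. The first two kinds of move come from~\cite{FR,source}. The carry move and the $k_2$ extra forward tokens replace the flip move used there.

A state is \emph{anchored} if some forward token and some backward token, called an \emph{anchor}, are at the same vertex. A move is \emph{short} if $(u,v)\in E$ or if its destination already holds a token. A play is \emph{normal} if all its states are anchored and all its moves are short.

\begin{lemma}\label{lem:game}
A cheapest normal play can be found in time $q^{O(1)}n^{q-2}(m+n\log n)$.
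\end{lemma}
\begin{proof}
Compute all distances in time $O(n(m+n\log n))$, which is within the bound as $q\ge3$. Once the anchor is chosen, a state is described by $q-1$ vertices. So there are at most $q^2n^{q-1}$ anchored states.

Fix also the kind of move and the moving tokens. A move along an edge is determined by that edge and $q-2$ further vertices. There are at most $qn^{q-1}$ moves to an occupied vertex. Hence the graph of anchored states and short moves has $q^{O(1)}n^{q-2}(m+n)$ edges. Run Dijkstra's algorithm with Fibonacci heaps on this graph.
\end{proof}

\subsection{Reduction from \prob{} to the Token Game}\label{sec:reduction}

\begin{lemma}\label{lem:sound}
Every play yields a solution of \prob{} of no greater cost.
\end{lemma}
\begin{proof}
Route every move along a shortest path. Let $\alpha(e)$, $\beta(e)$ and $\gamma(e)$ count the forward, backward and carry moves that use $e$. The play costs $\sum_e\omega(e)(\alpha+\beta+\gamma)(e)$.

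For a function $h$ on $E$, let $\partial h$ be its vector of net outflows, and let $\chi=\mathbf 1_s-\mathbf 1_t$. Following the two kinds of token gives
\[\partial(\alpha-\gamma)=(k_1+k_2)\chi,\qquad \partial(\beta+\gamma)=-k_2\chi.\]
Adding these gives $\partial(\alpha+\beta)=k_1\chi$. So $\alpha+\beta$ contains $k_1$ paths $s\leadsto t$, and $\beta+\gamma$ contains $k_2$ paths $t\leadsto s$. Finally, $\max\{\alpha+\beta,\beta+\gamma\}\le\alpha+\beta+\gamma$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a normal play with $O(qn^2)$ moves and cost at most $\opt$.
\end{lemma}
\begin{proof}
Take $T$ and its placement $\pi$ from Lemma~\ref{lem:structure}. We send tokens through $T^*$: one forward token along each red edge, one backward token along each purple edge, and one of each along each blue edge. In $T^*$, a split has a blue in-edge and red and purple out-edges, and a merge has red and purple in-edges and a blue out-edge. So tokens are conserved. The $s$-leaves emit $k_1+k_2$ forward tokens and $k_2$ backward tokens, and the $t$-leaves absorb them.

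Process the vertices in a topological order of $T^*$ that has the $s$-leaves first and the red $t$-leaves last. To process $v$, move the tokens of each in-edge $(u,v)$ of $T^*$ from $\pi(u)$ to $\pi(v)$. We show that this can be done within a normal play, paying at most the placement cost of these in-edges.

If $v$ is a split or a blue $t$-leaf, use carry moves, edge by edge along a shortest path. The moving pair is an anchor throughout.

If $v$ is a merge, a forward token and a backward token must both reach $\pi(v)$. Fix an anchor of the current state. Suppose that one of the two tokens is not in this anchor. Move that token first, edge by edge along a shortest path, which leaves the anchor intact. The other token then joins it in one short move, and they form a new anchor. If instead the two tokens are the anchor, carry them to $\pi(v)$ edge by edge. This costs only as much as the purple in-edge of $v$.

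If $v$ is a red $t$-leaf, move its token edge by edge along a shortest path. The pair absorbed by any blue $t$-leaf is an anchor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Find a cheapest normal play by Lemma~\ref{lem:game}. It costs at most $\opt$ by Lemma~\ref{lem:complete}. Lemma~\ref{lem:sound} turns it into an optimal solution.
\end{proof}

\section{Hardness for \prob{} with Any Demands}\label{sec:hard}

We first build templates that have large minors and a certain geometric form. We then use the geometry to define weights that force an optimal solution to follow the template.

\begin{definition}[drawing]
A \emph{drawing} of a template assigns a point $(x,y)$ to each vertex so that the displacement $(\Delta x,\Delta y)$ from tail to head has strict signs
\[(+,+)\text{ on red edges},\qquad(-,-)\text{ on blue edges},\qquad(+,-)\text{ on purple edges}.\]
A red or blue edge \emph{passes} a point if that point lies strictly between its ends in both coordinates.
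\end{definition}

Edges may cross in a drawing. We may always put all $s$-leaves at one point far to the lower left, and all $t$-leaves at one point far to the upper right. The signs exclude directed red--purple cycles and directed blue--purple cycles. So, to verify that a finite coloured graph is a drawn $(k_1,k_2)$-template, it suffices to check the vertex types, the signs, and that there are $k_1$ red and $k_2$ blue $s$-leaves.

\subsection{Links and Crosses}

Suppose that two edges are subdivided, and read each from its lower left end. A \emph{link} between them is a purple edge joining a new vertex of one to a new vertex of the other. A \emph{cross} consists of consecutive new vertices $u_1,v_1,w_1$ on the first, consecutive new vertices $u_2,v_2,w_2$ on the second, and purple edges $u_1w_2$ and $u_2w_1$, in either direction.

\begin{lemma}\label{lem:insert}
In a drawn template, let $\mathcal E$ be a set of red and blue edges that pass a point $z$, and let $e_1,e_2\in\mathcal E$ be distinct. If $\mathcal E$ contains both colours, we can insert a link between $e_1$ and $e_2$. If it contains two edges of each colour, we can insert a cross between them.

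The result is a drawn template with the same demands. Its underlying graph arises by subdividing edges of $\mathcal E$ with vertices drawn arbitrarily close to $z$ and adding purple edges between new vertices. The number of new vertices is $O(|\mathcal E|)$, and the first and last piece of each edge keep its colour.
\end{lemma}
\begin{proof}
Follow each edge of $\mathcal E$ from lower left to upper right, and switch its current colour between red and blue at every new vertex. Direct red pieces forwards and blue pieces backwards. A change from red to blue is then a merge, which needs a purple out-edge. A change from blue to red is a split, which needs a purple in-edge. We use two operations, given in local coordinates.

\emph{Exchange.} Put a merge at $(0,1)$ on a currently red edge and a split at $(1,0)$ on a currently blue edge, and add a purple edge from the merge to the split. This creates a link and exchanges the two current colours.

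\emph{Crossing.} Take two currently red and two currently blue edges, and add these vertices:
\begin{center}
\begin{tabular}{ll}
first red edge: & merge $u_1=(1,4)$, split $v_1=(2,5)$, merge $w_1=(3,6)$;\\
first blue edge: & split $u_2=(4,1)$, merge $v_2=(5,2)$, split $w_2=(6,3)$;\\
second red edge: & merge $h=(0,7)$;\\
second blue edge: & split $h'=(7,0)$.
\end{tabular}
\end{center}
Add the purple edges $h\to v_1$, $u_1\to w_2$, $w_1\to u_2$ and $v_2\to h'$. They all have signs $(+,-)$. This creates a cross between the first red and the first blue edge.

Both operations preserve the number of currently red edges, and exchanges can produce every colour pattern with that number. So we first make $e_1$ red and $e_2$ blue, then apply the desired operation, and finally restore the original colours. Draw the successive operations in small disjoint squares near $z$, each above and to the right of the previous one. Then all signs are correct, and the old vertices keep their types.
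\end{proof}

\subsection{Templates with Large Minors}

A \emph{lane} is an undirected path in a template, with a direction of travel. The next lemma is the source of the coefficient $2$ in $q$: it gives $3k_2-2$ lanes using only $k_2$ paths in each direction.

\begin{lemma}\label{lem:band}
Let $k_2\ge2$, $\lambda=3k_2-2$ and $r\ge\lambda$. We can construct a connected drawn $(k_2,k_2)$-template with $O(r)$ vertices, vertex-disjoint lanes indexed by $\mathbb Z_\lambda$, and disjoint edge sets $\mathcal E_1,\dots,\mathcal E_r$, such that:
\begin{enumerate}
\item[(i)] $\mathcal E_i$ consists of two red and two blue edges, all passing $z_i=(10i+7,10i+7)$;
\item[(ii)] these edges lie on four distinct lanes, which include lanes $i$ and $i+1$;
\item[(iii)] each lane meets the sets $\mathcal E_i$ in increasing order of $i$, and traverses their edges from lower left to upper right.
\end{enumerate}
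\end{lemma}
\begin{proof}
Put $g=k_2-2$, so that $\lambda=3g+4$. We define an infinite periodic graph and then truncate it. For $i\in\mathbb Z$, \emph{row} $i$ has eight vertices, drawn at the following offsets from two base points:
\[
\begin{array}{l|llll}
(10i,\,10i) & a_i:(3,0) & b_i:(5,0) & c_i:(5,2) & o_i:(4,1)\\
(10i-10g,\,10i) & a'_i:(2,5) & b'_i:(0,5) & c'_i:(0,3) & o'_i:(1,4)
\end{array}
\]
The edges and their displacements are as follows:
\[
\begin{array}{l|ll|l}
\text{red} & a_i\to o_i & o'_i\to a'_i & (1,1)\\
\text{red} & b_i\to c'_{i+g+1} & c_i\to b'_{i+g+1} & (5,\,10g+13)\\
\text{blue} & c_i\to o_i & o'_i\to c'_i & (-1,-1)\\
\text{blue} & b_{i+1}\to a'_i & a_{i+1}\to b'_i & (-10g-13,\,-5)\\
\text{purple} & o_i\to b_i & b'_i\to o'_i & (1,-1)\\
\text{purple} & a'_{i+g}\to a_i & & (1,\,-10g-5)\\
\text{purple} & c'_i\to c_i & & (10g+5,\,-1)
\end{array}
\]
All signs are correct. The vertices $a_i,b_i,c_i,o'_i$ are splits, and $a'_i,b'_i,c'_i,o_i$ are merges. Let $\mathcal E_i$ consist of the four edges in the second and fourth lines. They pass $z_i$, which gives (i).

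Deleting all $o_i$ and $o'_i$ leaves a graph in which every degree is two. Its components are the paths
\[\dots,\ a_i,\ a'_{i+g},\ b_{i+g+1},\ c'_{i+2g+2},\ c_{i+2g+2},\ b'_{i+3g+3},\ a_{i+3g+4},\ \dots\]
There are $\lambda$ of them, and they are our lanes. Let lane $i$ be the one through $b_i$. The displayed stretch uses, in order, one edge from each of
\[\mathcal E_{i+g},\quad\mathcal E_{i+g+1},\quad\mathcal E_{i+2g+2},\quad\mathcal E_{i+3g+3},\]
always from lower left to upper right. The next such edge is in $\mathcal E_{i+4g+4}$. These indices increase strictly, which gives (iii) and shows that the edges of one $\mathcal E_i$ are on distinct lanes. As $\mathcal E_i$ has edges at $b_i$ and $b_{i+1}$, we get (ii).

To truncate, put $R=r+g+1$. Take the subgraph induced by rows $1,\dots,R$, the vertices $a_i$ with $1-g\le i\le0$, and the vertices $a'_i$ with $R<i\le R+g$. Every vertex keeps its purple edge. Add the red edges
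\[a_i\to c'_{i+g+1}\quad(1-g\le i\le0),\qquad c_{i-g-1}\to a'_i\quad(R<i\le R+g).\]
Each has displacement $(7,10g+13)$ and replaces a lost red edge at both of its ends. Replace every red or blue edge that a vertex still lacks by an edge to or from a new leaf.

The red $s$-leaves are attached to $b'_1,\dots,b'_{g+1}$ and $c'_1$. The blue $s$-leaves are attached to $a_{1-g},\dots,a_1$ and $b_1$. There are $g+2=k_2$ of each, so we have a drawn $(k_2,k_2)$-template. It is connected, because each row is connected, consecutive rows are adjacent, and the extra vertices $a_i,a'_i$ have purple edges to these rows.

Finally, restrict the lanes to rows $1,\dots,R$. They remain paths, since the row index never decreases along a lane, and they still contain $\mathcal E_1,\dots,\mathcal E_r$.
\end{proof}

Let $J_{L,r}$ be the graph on $[L]\times[r]$ in which each set $[L]\times\{j\}$ is a clique and $(\ell,j)$ is adjacent to $(\ell,j+1)$.

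\begin{lemma}\label{lem:minor}
Let $k_1\ge k_2\ge1$, and let $J$ be $K_q$ or $J_{q-2,r}$. There is a connected drawn $(k_1,k_2)$-template that has $J$ as a minor, with no leaf in any branch set. For a computable function $f$, it has at most $f(q)|V(J)|$ vertices and can be constructed, with the branch sets, in time $f(q)|V(J)|^{O(1)}$.
\end{lemma}
\begin{proof}
Suppose first that $k_2=1$. Start with $k_1$ red edges and one blue edge, each joining an $s$-leaf and a $t$-leaf. They form $q-1$ lanes. Apply Lemma~\ref{lem:insert} at successive points of the diagonal to link all pairs of lanes, and repeat this $r$ times. This gives a $J_{q-1,r}$ minor, which contains $J_{q-2,r}$. Taking $r=2$ and contracting the second clique gives $K_q$.

Now let $k_2\ge2$. Take a sufficiently long template from Lemma~\ref{lem:band}. Add $k_1-k_2$ red edges, each from a new $s$-leaf to a new $t$-leaf, as extra lanes. They pass all the points $z_i$. The total number of lanes is
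\[L=(3k_2-2)+(k_1-k_2)=q-2.\]
At $z_1,z_2,\dots$ in turn, we may apply Lemma~\ref{lem:insert} to $\mathcal E_i$ together with the current last pieces of the extra lanes. Call a pair of lanes \emph{admissible} if it consists of lanes $i$ and $i+1$, or of a lane $i\in\mathbb Z_\lambda$ and an extra lane. Each admissible pair is available at least once among any $\lambda$ consecutive points. So we can insert crosses on any prescribed sequence of admissible pairs, using at most $\lambda$ points per cross. By (iii), the lanes meet the crosses in that order.

Let one label travel along each lane. The non-leaf vertices that a label visits form its branch set. At a cross the two labels \emph{swap}: one takes $u_1,v_1$ and continues from $w_2$, and the other takes $u_2,v_2$ and continues from $w_1$. The purple edges keep both branch sets connected, and the edge $v_1w_1$ makes them adjacent.

The admissible pairs form a connected graph on the lanes, so their transpositions generate all permutations. Hence there is a sequence of crosses, with length bounded in terms of $q$, during which every two labels swap at least once. Call it a \emph{round}.

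To obtain $J_{L,r}$, perform $r$ rounds. Between consecutive rounds, end each label and start a new one at the next vertex of its lane.

To obtain $K_{L+2}=K_q$, perform a round, one further cross, and a second round. At the further cross, do not swap. Instead, end the two arriving labels at $v_1$ and $v_2$, and start two new labels at $w_1$ and $w_2$. The edges $v_1w_1$, $u_1w_2$, $u_2w_1$ and $v_2w_2$ make both ending labels adjacent to both new labels. Every other pair of the $L+2$ labels swaps in one of the two rounds.

In all cases the union of the branch sets is connected and meets every lane, so the template is connected.
\end{proof}

\subsection{From Constraint Problems to \prob}

A \emph{constraint problem} on a graph $J$ gives each vertex a domain of size at most $D$. It gives each edge a set of allowed pairs of values, each with a cost in $\{0,\dots,C\}$. We seek a cheapest \emph{valid} assignment, that is, one that uses only allowed pairs.

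Let $T$ be a connected drawn $(k_1,k_2)$-template with a $J$ minor that avoids the leaves. We transfer the problem to $T$ in the standard way (see, e.g.,~\cite{Marx}). A vertex in the branch set of $v$ gets the domain of $v$, and all other vertices get one-element domains. Edges inside a branch set require equal values, at cost zero. For each edge of $J$, one edge between the two branch sets gets its allowed pairs and costs. All remaining edges allow every pair at cost zero. This preserves feasibility and the optimum.

Put $X=|V(T)|$. Replace each coordinate of each non-leaf by its rank among the values of that coordinate. Place the $s$-leaves at $(0,0)$ and the $t$-leaves at $(X,X)$. This is still a drawing. Define
\[\rho(e)=(\Delta x(e))^++(-\Delta y(e))^+,\qquad\theta=(k_1+k_2)X,\qquad\Lambda=C|E(J)|+1.\]

The graph $G$ has a vertex $(v,a)$ for each $v\in V(T)$ and each value $a$ in the domain of $v$. For each edge $e=(u,v)$ of $T$ and each allowed pair $(a,b)$, it has an edge $(u,a)\to(v,b)$, which we call a \emph{copy} of $e$. Its weight is $\Lambda\rho(e)$ plus the cost of the pair. Finally, identify all $s$-leaves into $s$ and all $t$-leaves into $t$. Copies inherit their colour, displacement and value of $\rho$ from $T$. The graph $G$ has at most $DX$ vertices and $O(D^2X)$ edges.

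\begin{lemma}\label{lem:easy}
A valid assignment of cost $c$ gives a solution of cost $\Lambda\theta+c<\Lambda(\theta+1)$.
\end{lemma}
\begin{proof}
For any solution, summing the displacements along its paths gives
\begin{equation}\label{eq:tele}
\sum_{e\in E(G)}\bigl(\Delta x(e)\,\phi_F(e)-\Delta y(e)\,\phi_B(e)\bigr)=\theta.
\end{equation}
The assignment selects one copy of each edge of $T$. Route the forward and backward paths of $T$ along these copies. By the sign conditions, each selected copy $e$ contributes exactly $\rho(e)$ to~\eqref{eq:tele}. So the cost is $\Lambda\theta+c$, and $c<\Lambda$.
\end{proof}

\begin{lemma}\label{lem:rigid}
A solution of cost less than $\Lambda(\theta+1)$ uses exactly the copies selected by some valid assignment. If that assignment has cost $c$, the solution has cost $\Lambda\theta+c$.
\end{lemma}
\begin{proof}
Let $\phi=\max\{\phi_F,\phi_B\}$. By integrality, $\sum_e\rho(e)\phi(e)\le\theta$. Every edge satisfies
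\[\rho(e)\phi(e)\ge\Delta x(e)\,\phi_F(e)-\Delta y(e)\,\phi_B(e),\]
so~\eqref{eq:tele} forces equality on every edge. As the signs are strict, this means that $\phi_B=0$ on red edges, $\phi_F=0$ on blue edges, and $\phi_F=\phi_B$ on purple edges. Conservation of the two flows now gives:
\begin{quote}
$(*)$ At every vertex of $G$ other than $s$ and $t$, the sums of $\phi$ over the incident red, blue and purple edges are equal.
\end{quote}
For $e\in E(T)$, let $\mu(e)$ be the sum of $\phi$ over the copies of $e$. By $(*)$, $\mu$ agrees on the three edges at each non-leaf. Since $T$ is connected, $\mu$ is constant. No forward flow enters $s$, and $k_1$ units leave $s$ on the copies of $k_1$ red edges of $T$. So $\mu=1$.

Thus exactly one copy of each edge is used, with $\phi=1$. By $(*)$, the three used copies at a non-leaf $v$ meet at the same vertex $(v,a)$. These values $a$ form the required assignment.
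\end{proof}

\begin{remark}\label{rem:tw}
Take $J=K_q$, one-element domains and no restrictions. Then every optimal solution uses all of $G$, and so has treewidth at least $k_1+2k_2-1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:hard}}

In each part we apply Lemmas~\ref{lem:minor}, \ref{lem:easy} and~\ref{lem:rigid} to a constraint problem.

\smallskip\noindent\emph{(a)} Take $J=K_q$. Each domain is the vertex set of the input graph, and the allowed pairs are its edges, with their weights as costs. The template has constant size.

\smallskip\noindent\emph{(b)} Put $L=q-2$ and $J=J_{L,M}$. Divide the variables into $L$ groups of size at most $\lceil N/L\rceil$. A value of the vertex $(\ell,j)$ is a pair $(\sigma,h)$, where $\sigma$ is a truth assignment to group $\ell$ and $h\in[L]$. When $h=\ell$, we include the pair only if $\sigma$ satisfies clause $j$. Edges inside a clique require equal $h$, and edges between cliques require equal $\sigma$. All costs are zero.

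A valid assignment is then a truth assignment together with, for each clause, a group that satisfies it. We have $D=O(2^{N/L})$, $X=O(M)$ and $\Lambda=1$, which gives the stated bounds.

\smallskip\noindent\emph{(c)} XNLP is the class of problems that can be solved nondeterministically in time $f(k)|I|^{O(1)}$ and space $f(k)\log|I|$ on an input $I$. For membership, we guess a play one edge traversal at a time, storing only the $q$ positions and the total weight traversed. By Lemmas~\ref{lem:sound} and~\ref{lem:complete} this is correct, and $O(qn^3)$ traversals suffice.

For hardness, we use the theorem of Bodlaender et al.~\cite{BGNS} that \textsc{Chained Multicolored Clique} is XNLP-complete, and hence W$[i]$-hard for all $i$. An instance with parameter $h$ is a constraint problem without costs whose variables form $r$ layers of size $h$, with constraints only within a layer or between consecutive layers. Its graph is a minor of $J_{2h,r+1}$: give variable $\ell$ of layer $j$ the branch set $\{(\ell',j),(\ell',j+1)\}$, where $\ell'=\ell$ for odd $j$ and $\ell'=h+\ell$ for even $j$. Take $k_1=2h$ and $k_2=\kappa(2h)$. Then $q-2\ge2h$, so the graph is a minor of $J_{q-2,r+1}$ and we get an fpt-reduction.\qed

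\section{A $2^{O(K^2)}n^{O(K)}$ Algorithm for Many Terminal Pairs}\label{sec:many}

We now prove Theorem~\ref{thm:many}. Let $H$ be an edge-minimal multigraph as in its statement. For each $i$, fix a family $\mathcal P_i$ of $k_i$ edge-disjoint simple $s_i\leadsto t_i$ paths in $H$.

\subsection{Structural Lemma for Minimal Solutions}

Fix $W\subseteq V(H)$ with $|W|\ge2$, and write $\nu(A)=|A\cap W|/|W|$. We look for a small set of edges that splits $W$ in a balanced way.

\begin{lemma}\label{lem:pieces}
There are sets $S_i,T_i\subseteq V(H)$ for $i\in[p]$, with $\nu(S_i),\nu(T_i)\le1/2$, such that:
\begin{enumerate}
\item[(i)] at most $k_i$ edges leave $S_i$, and at most $k_i$ edges enter $T_i$;
\item[(ii)] each path of $\mathcal P_i$ meets $S_i$ in an initial segment and $T_i$ in a final segment, either of which may be empty;
\item[(iii)] for every edge $(u,v)$ there is an $i$ such that $(u,v)$ lies on a path of $\mathcal P_i$, and $u\in S_i$ or $v\in T_i$.
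\end{enumerate}
\end{lemma}
\begin{proof}
Call a set \emph{$i$-tight} if it contains $s_i$, omits $t_i$, and has exactly $k_i$ outgoing edges. Each path of $\mathcal P_i$ leaves such a set exactly once and never enters it, and these paths use all its outgoing edges. Let $\mathcal L_i$ consist of the $i$-tight sets, $\emptyset$ and $V(H)$. By submodularity of the out-degree, $\mathcal L_i$ is closed under union and intersection.

Choose $S_i\in\mathcal L_i$ maximal subject to $\nu(S_i)\le1/2$. Choose $S'_i\in\mathcal L_i$ minimal subject to $S'_i\supsetneq S_i$, and put $T_i=V(H)\setminus S'_i$. Then $\nu(T_i)<1/2$, and (i) and (ii) hold.

By the minimality of $H$ and Menger's theorem, each edge $(u,v)$ leaves an $i$-tight set $A$ for some $i$. It lies on a path of $\mathcal P_i$, so it enters neither $S_i$ nor $S'_i$. If $u\notin S_i$ and $v\notin T_i$, it follows that $u,v\in S'_i\setminus S_i$. Then $S_i\cup(A\cap S'_i)$ is a member of $\mathcal L_i$ that contains $u$ but not $v$. It lies strictly between $S_i$ and $S'_i$, a contradiction.
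\end{proof}

Property (i) bounds only one direction of each cut. Many pairs may share the edges leaving $S_i$, so far more than $k_i$ edges may enter it. The local search in the next proof deals with this.

\begin{lemma}\label{lem:sep}
We can delete at most $22K$ edges of $H$ so that every remaining component $A$ has $\nu(A)\le3/4$.
\end{lemma}
\begin{proof}
Call $S_i$ and $T_i$ \emph{pieces}, each of \emph{price} $k_i$. Suppose first that the union $U$ of all pieces has $\nu(U)<1/4$. By (iii), an edge with an end outside $U$ leaves some $S_i$ or enters some $T_i$. There are at most $2K$ such edges. After deleting them, each component is a single vertex or lies in $U$, and we are done.

Otherwise, call a family of pieces \emph{large} if its union has $\nu\ge1/4$. Let $\mathcal A$ be a large family of minimum total price $c$. Its union has $\nu\le1/2$. Indeed, either $\mathcal A$ is a single piece, or it splits into two cheaper families, neither of which is large.

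We maintain a function $\psi:V(H)\to\{-1,0,1\}$, initially zero. For a vertex set $A$, let
\[\Phi(A)=\sum_{(u,v)\in E(H[A])}(\psi(v)-\psi(u))^+,\]
and let $\Phi=\Phi(V(H))$. To \emph{paint} $S_i$ is to set $\psi=-1$ on it. To paint $T_i$ is to set $\psi=1$ on it.

After $S_i$ is painted, edges with head in $S_i$ contribute zero to $\Phi$, edges leaving $S_i$ contribute at most two each, and all other edges are unaffected. The case of $T_i$ is symmetric. So painting a piece $A$ of price $k$ gives
\begin{equation}\label{eq:paint}
\Phi_{\rm new}\le\Phi_{\rm old}-\Phi_{\rm old}(A)+2k.
\end{equation}

First paint all pieces of $\mathcal A$. Then $\Phi\le2c$. Next, as long as some piece $A$ of price $k$ has $\Phi(A)>4k$, paint it. By~\eqref{eq:paint}, each such step lowers $\Phi$ by more than $2k$. Hence this second phase ends, and the pieces painted in it have total price less than $c$. So they do not form a large family. The final set $Z=\{v:\psi(v)\ne0\}$ therefore satisfies $1/4\le\nu(Z)\le3/4$.

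Delete every edge whose ends have different values of $\psi$. Each remaining component lies in $Z$ or in its complement, so it only remains to count the deleted edges.

Consider the initial segments in $S_i$ of the paths of $\mathcal P_i$. They are edge-disjoint, so the total ascent of $\psi$ along them is at most $\Phi(S_i)\le4k_i$. On each segment the descent exceeds the ascent by at most two, so the total descent is at most $6k_i$. Thus these segments contain at most $10k_i$ deleted edges. Adding the edges that leave $S_i$, at most $11k_i$ deleted edges of $\mathcal P_i$ have their tail in $S_i$. Symmetrically, at most $11k_i$ have their head in $T_i$. By (iii), at most $22K$ edges are deleted in total.
\end{proof}

\begin{lemma}\label{lem:tw}
The treewidth of $H$ is at most $110K$.
\end{lemma}
\begin{proof}
This is the usual passage from separators to tree decompositions. Put $\sigma=22K$. We show by induction on $|V(H')|$ that, for each subgraph $H'$ and each $W\subseteq V(H')$ with $|W|\le4\sigma+1$, there is a tree decomposition of $H'$ of width at most $5\sigma$ with $W$ inside one bag.

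This is trivial if $|V(H')|\le5\sigma+1$. Otherwise, enlarge $W$ to size $4\sigma+1$ and apply Lemma~\ref{lem:sep}. Let $Y$ consist of one end of each deleted edge that lies in $H'$. Then $|Y|\le\sigma$, and each component $A$ of $H'-Y$ has $|A\cap W|\le3\sigma$. In particular, $A\cup Y$ misses a vertex of $W$. Apply induction to each $H'[A\cup Y]$ with the set $(A\cap W)\cup Y$. Join the bags containing these sets to a new bag $W\cup Y$.
\end{proof}

By Remark~\ref{rem:tw}, this bound is optimal up to the constant factor.

\subsection{Proof of Theorem~\ref{thm:many}}

It remains to give the algorithm. Put $\tau=112K+1$. A \emph{signature} is a tuple $\delta=(\delta_1,\dots,\delta_p)$ of functions $\delta_i:V\to\{-k_i,\dots,k_i\}$ whose supports together contain at most $\tau$ vertices. The number $Q$ of signatures is at most $(n+1)^\tau\prod_i(2k_i+1)^\tau=2^{O(K^2)}n^{O(K)}$.

An edge $(u,v)$ and a set $I\subseteq[p]$ define an \emph{elementary} signature of cost $\omega(u,v)$, with $\delta_i=\mathbf 1_u-\mathbf 1_v$ for $i\in I$ and $\delta_i=0$ otherwise. The zero signature is also elementary, with cost zero. A \emph{derivation} is a rooted binary tree labelled by signatures, in which the leaves are elementary and each inner node is the sum of its children. Its cost is the total cost of its leaves.

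Costs are nonnegative, so a cheapest derivation need not repeat a label on any root-to-leaf path. Thus $Q$ rounds of relaxation over all pairs of signatures find a cheapest derivation of every signature that has one. This takes time $2^{O(K^2)}n^{O(K)}$. Let $\delta^*$ be given by $\delta^*_i=k_i(\mathbf 1_{s_i}-\mathbf 1_{t_i})$. We claim that a cheapest derivation of $\delta^*$ yields an optimal solution.

Given a derivation of $\delta^*$, let $f_i(e)$ count the leaves with edge $e$ and $i\in I$. Then $f_i$ is an $s_i$--$t_i$ flow of value $k_i$, and the derivation pays for $e$ at least $\max_if_i(e)$ times. So we obtain a solution of no greater cost.

Conversely, take $\max_i\phi_i(e)$ copies of each edge $e$ in an optimal solution. This multigraph has $k_i$ edge-disjoint $s_i\leadsto t_i$ paths for each $i$. Let $H$ be an edge-minimal subgraph with this property, and fix path families $\mathcal P_i$ in it. Give each edge of $H$ the elementary signature in which $I$ is the set of pairs that use it. These signatures sum to $\delta^*$, and their total cost is at most $\opt$.

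Take a rooted tree decomposition from Lemma~\ref{lem:tw} and add all terminals to every bag. The bags then have size at most $\tau$. Assign each edge to one bag that contains its ends. Sum the signatures from the bottom up, adding at each bag its own edges and the sums of its children one at a time.

Consider a partial sum formed at a bag. A vertex outside the bag is not a terminal, and either all or none of its edges are included in the sum. So the sum is supported on the bag. Its $i$-th entries have absolute value at most $k_i$, because $\mathcal P_i$ consists of $k_i$ simple paths. Hence every partial sum is a signature, and we have a derivation of $\delta^*$ of cost at most $\opt$.\qed

\section{Conclusions}

The \prob{} problem is solvable in polynomial time for all fixed demands, with exponent $k_1+2k_2$ when $k_1\ge k_2$. The same quantity occurs as the order of a clique minor in optimal solutions. For any number of terminal pairs, the exponent stays linear in the total demand.

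Two questions remain. First, the reduction from CNF-SAT accounts for the exponent only up to an additive two, and we do not know whether the methods of~\cite{AVW} give time $O(n^{q-\varepsilon})$ for polynomially bounded weights. Second, our algorithms rely on being able to buy several copies of an edge. Lemma~\ref{lem:tw} also applies when each edge can be bought only once, but we do not know whether that version is polynomial for fixed demands.

\end{document}
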